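\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\em}{\end{Remark}}
\newtheorem{Example}[theorem]{Example}
\newenvironment{example}{\begin{Example}\em}{\end{Example}}

\newcommand\proof{\par\noindent{\bf Proof}\ \ }
\newcommand\proofof[1]{\par\noindent{\bf Proof of #1}\ \ }
\newcommand\finproof{{\ }\hfill\rule{2mm}{2mm}\medskip\par}

\newcommand\R{\mathbb{R}}
\newcommand\h{\mathbb{H}}
\newcommand\B{\mathbb{B}}
\newcommand\espX{\mathbb{X}}
\newcommand\coef{\mathcal{C}}
\newcommand\ER{\mathcal{E}}
\newcommand\dist{\mathfrak{d}}
\newcommand\Cont{\mathrm{C}}
\newcommand\BC{\mathrm{BC}}
\newcommand\Ltwo{\mathrm{L}^2}
\newcommand\prob{\mathrm{P}}
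\DeclareMathOperator{\expect}{E}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\law}{law}
\newcommand\norm[1]{\lVert #1\rVert}
\renewcommand\epsilon{\varepsilon}
\numberwithin{equation}{section}

\title{Pseudo almost automorphy in distribution\\
through continuity of the solution map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bedouhene, Challali, Mellah,
Raynaud de Fitte and Smaali: the bounded mild solution of a semilinear
stochastic evolution equation with $\mu$-pseudo almost automorphic
coefficients is $\mu$-pseudo almost automorphic in $2$-distribution.
The whole conclusion is read off from the continuity of the map from
coefficients to solutions, which is an instance of the contraction
principle in a weighted $\Ltwo$ space. We also show by a counterexample
that ``uniformly continuous in quadratic mean'', in the original
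statement, has to be read as ``continuous in quadratic mean''.
\end{abstract}

\section{Introduction}
Almost automorphy is a recurrence property, due to Bochner
\cite{bochner}, which is weaker than almost periodicity. A function is
$\mu$-pseudo almost automorphic if it differs from an almost automorphic
one by a term whose norm has mean zero with respect to a measure $\mu$
\cite{BCE}. One expects the bounded solution of a stable differential
equation to inherit such properties from the coefficients. In the
presence of noise, the recurrence has to be sought in the law of the
solution.

The main result of Bedouhene, Challali, Mellah, Raynaud de Fitte and
Smaali \cite[Theorem 4.4]{BCMRS} confirms this expectation for semilinear
equations in a Hilbert space. The bounded solution is a sum $Y+Z$, where
$Y$ solves the equation formed with the almost automorphic parts of the
coefficients and is almost automorphic in $2$-distribution, and $Z$ is
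$\mu$-ergodic in quadratic mean.

Our purpose is to derive this theorem from a single observation. Let
$X_b$ be the bounded solution with coefficients $b$. We solve the equation
in an $\Ltwo$ space with the integrable weight $e^{-\delta|t|/2}$. The
smallness hypothesis of \cite{BCMRS} makes it a contraction there, and
dominated convergence shows that $b\mapsto X_b$ is continuous for
convergence in measure. Translating $X_b$ amounts, in law, to translating
$b$. Hence $Y$ is almost automorphic in distribution because continuous
maps preserve limits, and $Z$ is ergodic because a continuous map is
uniformly continuous near a compact set.

One word of the original statement needs correcting. The solution is
placed in a space $\mathrm{CUB}(\R,\Ltwo)$, which \cite{BCMRS} defines as
the bounded \emph{uniformly continuous} functions. With that definition
the statement is false (Example \ref{ex:notUC}). In \cite{KMR}, from which
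the existence proof is imported, the same symbol denotes the continuous
and \emph{uniformly bounded} functions. We prove the theorem in full with
this meaning. We also prove uniform continuity for $Y$, and for the
solution itself when the semigroup is norm continuous.

\paragraph{Historical comments}
The proof in \cite{BCMRS} has two separate parts. The first follows
Kamenskii, Mellah and Raynaud de Fitte \cite{KMR}. It treats the
one-dimensional distributions of $Y$ by a Gronwall lemma on a half-line,
then reaches path laws by a convergence theorem of Da Prato and Tudor
\cite{DT}. The second proves that $Z$ is ergodic by induction along the
Picard iterates, using tightness, finite nets, a convolution lemma and a
moment bound of order $p>2$. None of these steps is needed below. Apart
from basic stochastic integration, we use only the classical maximal
inequality for stochastic convolutions.

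The closest later works known to us are the following. Cheban and Liu
\cite{CL} transfer many kinds of recurrence from the coefficients to the
law of the bounded solution, by Shcherbakov's comparability method, with
locally uniform convergence of translates. Cheng and Liu \cite{ChengLiu}
base a similar transfer, for monotone equations, on continuous dependence
for the Cauchy problem under pointwise convergence of the coefficients.
For almost periodic coefficients, Raynaud de Fitte \cite{RdF} simplified
the theory by means of the Wiener shift, which permits a fixed point
argument in a space of $\theta$-almost periodic processes. Chen and Ding
\cite{CD} extended this to the pseudo almost periodic case, with
ergodicity at the level of paths. A Besicovitch-like variant is studied by
Li and Cao \cite{LC}.

We borrow from these works the principle that continuous dependence
transmits recurrence, and the use of the shifted noise. Exponentially
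weighted norms go back to Bielecki \cite{bielecki}, and topologies on
coefficients like ours are familiar for Carath\'eodory equations
\cite{LNO}. Uniform continuity near a compact set is applied to
superposition operators in \cite[Lemma 5.6 and Theorem 5.7]{BCE} and in
\cite{BCMRS}. The simplification consists in applying it once, to the
solution map itself, in a topology for which that map is easily seen to
be continuous. No class of recurrent processes then has to be shown
stable under superposition, convolution or limits.

\paragraph{Organization of the paper}
Section \ref{sec:def} contains the definitions. In Section \ref{sec:SDE},
we state the theorem, study the solution map, prove the theorem, and
finally discuss uniform continuity.

\section{Weighted pseudo almost automorphy for functions and for
stochastic processes}\label{sec:def}

\subsection{Notations and definitions}
Let $\espX$ be a metric space. We write $\Cont_k(\R,\espX)$ for the
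continuous functions with the topology of locally uniform convergence,
and $\BC(\R,\espX)$ for the bounded continuous ones. Measurable maps into
a Banach space are understood to have separable range.

\paragraph{Almost automorphy}
A continuous $F:\R\to\espX$ is \emph{almost automorphic} if every real
sequence has a subsequence $(t_n)$ such that, for some function
$\widehat F$ and all $t\in\R$,
\begin{equation}\label{eq:aa}
F(t+t_n)\to\widehat F(t),\qquad \widehat F(t-t_n)\to F(t).
\end{equation}
If $F$ also depends on a parameter $x$, we require that \eqref{eq:aa} hold
for each $x$, along a subsequence independent of $x$.

\paragraph{Ergodic functions}
Throughout, $\mu$ is a Borel measure on $\R$, finite on bounded sets, with
$\mu(\R)=\infty$, which satisfies the following condition from \cite{BCE}.
\begin{itemize}
\item[(\textbf{H})] To each $\tau\in\R$ correspond $\beta>0$ and a bounded
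interval $I$ such that $\mu(E+\tau)\le\beta\mu(E)$ for all Borel sets $E$
disjoint from $I$.
\end{itemize}
A bounded Borel function $h\geq0$ has \emph{mean zero} if
$\int_{[-r,r]}h\,d\mu=o\bigl(\mu([-r,r])\bigr)$ as $r\to\infty$. When
$\espX$ is a Banach space, the space $\ER(\R,\espX,\mu)$ of
\emph{$\mu$-ergodic} functions consists of those $F\in\BC(\R,\espX)$ for
which $\norm{F(.)}$ has mean zero.

\paragraph{Stochastic processes}
Let $\h$ be a separable Hilbert space. A continuous $\h$-valued process
$Y$ is \emph{almost automorphic in $2$-distribution} if the family
$(\norm{Y(t)}^2)_{t\in\R}$ is uniformly integrable and
$t\mapsto\law(Y(t+.))$ is almost automorphic, for the narrow topology of
probability measures on $\Cont_k(\R,\h)$. The sum of such a process and an
element of $\ER(\R,\Ltwo(\prob,\h),\mu)$ is called \emph{$\mu$-pseudo
almost automorphic in $2$-distribution}.

\subsection{Translation invariance}
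Condition (\textbf{H}) is used only through the following known fact
\cite[Theorem 3.5]{BCE}.

\begin{lemma}\label{lem:mu}
If a Borel function $h:\R\to[0,1]$ has mean zero, so has $h(.-\tau)$ for
every $\tau\in\R$.
\end{lemma}
\proof
By (\textbf{H}), $\mu(E+\tau)\le\beta\mu(E)+\mu(I+\tau)$ for every Borel
set $E$. Put $J_r=[-r-|\tau|,r+|\tau|]$. Integrating this inequality over
the level sets of $h\mathbf 1_{J_r}$ gives
\[
\int_{[-r,r]}h(t-\tau)\,d\mu(t)\le\beta\int_{J_r}h\,d\mu+\mu(I+\tau)
=o(\mu(J_r)).
\]
For $r\geq|\tau|$, the interval $J_r$ is the union of $[-r,r]+\tau$ and
$[-r,r]-\tau$. The same inequality, for $\pm\tau$, thus yields
$\mu(J_r)=O\bigl(\mu([-r,r])\bigr)$.
\finproof

\section{Pseudo almost automorphic solutions to stochastic differential
equations}\label{sec:SDE}
Let $\h_1,\h_2$ be separable Hilbert spaces. We compare the equations
\begin{align}
dX(t)&=AX(t)\,dt+f(t,X(t))\,dt+g(t,X(t))\,dW(t),\label{eq:X}\\
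dY(t)&=AY(t)\,dt+f_1(t,Y(t))\,dt+g_1(t,Y(t))\,dW(t),\label{eq:Y}
\end{align}
for $t\in\R$. We regard $c=(f,g)$ and $a=(f_1,g_1)$ as maps from
$\R\times\h_2$ to $\B=\h_2\times L(\h_1,\h_2)$, normed by
$\norm{(u,v)}=\norm u+\norm v$. The hypotheses are as follows.
\begin{enumerate}[{\rm (i)}]
\item $W$ is a two-sided $\h_1$-valued Wiener process with nuclear
covariance $Q$, on a complete stochastic basis
$(\Omega,\mathcal F,(\mathcal F_t)_{t\in\R},\prob)$. Only its increments
matter, so we take $W(0)=0$.
\item $A$ generates a $C_0$-semigroup $S$ on $\h_2$ with
$\norm{S(t)}\le e^{-\delta t}$, where $\delta>0$.
\item $c$ and $a$ are continuous and belong to the set $\coef$ of
measurable maps $b:\R\times\h_2\to\B$ such that, for a fixed constant $K$
and all $t,x,y$,
\[
\norm{b(t,x)}\le K(1+\norm x),\qquad
\norm{b(t,x)-b(t,y)}\le K\norm{x-y}.
\]
\item $a$ is almost automorphic in $t$, with parameter $x$.
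\item For each $x\in\h_2$, the function $(c-a)(.,x)$ is $\mu$-ergodic.
\end{enumerate}
In \cite{BCMRS}, (iv) and (v) are assumed to hold uniformly for $x$ in
bounded sets. We do not need this, as was already observed there for (v).

A \emph{mild solution} to \eqref{eq:X} is a progressively measurable
process which satisfies the variation of constants formula between any
two times $t_0\le t$. For a process bounded in $\Ltwo$, this is equivalent
to
\begin{equation}\label{eq:mild}
X(t)=\int_{-\infty}^tS(t-s)f(s,X(s))\,ds
+\int_{-\infty}^tS(t-s)g(s,X(s))\,dW(s)
\end{equation}
a.s.\ for each $t$: let $t_0\to-\infty$ in one direction, and use the
semigroup law in the other. Uniqueness is meant up to modification. For
$T>0$ and a continuous process $U$, we set
\[
\norm U_T^2=\expect\sup_{|t|\le T}\norm{U(t)}^2 .
\]

\begin{theorem}\label{theo:main}
{\bf (Weighted pseudo almost automorphy of the bounded solution,
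\cite[Theorem 4.4]{BCMRS})}
Assume {\rm (i)--(v)} and
\[
\theta':=\frac{4K^2}{\delta}\Bigl(\frac1\delta+\trace Q\Bigr)<1 .
\]
\begin{enumerate}[{\rm (a)}]
\item Equations \eqref{eq:X} and \eqref{eq:Y} each have exactly one mild
solution bounded in $\Ltwo$. These solutions $X$ and $Y$ have continuous
trajectories and belong to $\BC(\R,\Ltwo(\prob,\h_2))$, and $X$ satisfies
\eqref{eq:mild}.
\item $Y$ is almost automorphic in $2$-distribution, and uniformly
continuous from $\R$ to $\Ltwo(\prob,\h_2)$.
\item $Z=X-Y$ belongs to $\ER(\R,\Ltwo(\prob,\h_2),\mu)$. In fact,
$t\mapsto\norm{Z(t+.)}_T$ has mean zero for every $T>0$.
\end{enumerate}
In particular, $X$ is $\mu$-pseudo almost automorphic in $2$-distribution.
\end{theorem}

\subsection{The solution map}
We first recall the maximal inequality for contraction semigroups
\cite{kotelenez,HS}. If $v$ is a progressively measurable
$L(\h_1,\h_2)$-valued process with
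$\expect\int_{-T}^T\norm{v(s)}^2ds<\infty$, then its stochastic
convolution has a continuous version on $[-T,T]$, and
\begin{equation}\label{eq:max}
\expect\sup_{|t|\le T}\Bigl\lVert\int_{-T}^tS(t-s)v(s)\,dW(s)\Bigr\rVert^2
\le4\trace Q\,\expect\int_{-T}^T\norm{v(s)}^2\,ds .
\end{equation}
(This is Doob's inequality, once $S$ has been dilated to a unitary group
by Sz.-Nagy's theorem; see \cite{HS}.)

For a progressively measurable process $\phi$ with values in $\h_2$ or
$\B$, put
\[
\norm\phi_w^2=\int_\R w(t)\expect\norm{\phi(t)}^2\,dt,
\qquad w(t)=e^{-\delta|t|/2}.
\]
When $\phi=(u,v)$ is $\B$-valued, define
\[
\Gamma\phi(t)=\int_{-\infty}^tS(t-s)u(s)\,ds
+\int_{-\infty}^tS(t-s)v(s)\,dW(s).
\]

\begin{lemma}\label{lem:linear}
If $\norm\phi_w<\infty$, then $\Gamma\phi$ is well defined and has a
continuous version. Moreover, with constants $C_T$ independent of $\phi$,
\[
K\norm{\Gamma\phi}_w\le\sqrt{\theta'}\,\norm\phi_w,\qquad
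\norm{\Gamma\phi}_T\le C_T\norm\phi_w .
\]
\end{lemma}
\proof
The Cauchy--Schwarz inequality and It\^o's isometry give
\[
\expect\norm{\Gamma\phi(t)}^2\le2\Bigl(\frac1\delta+\trace Q\Bigr)
\int_{-\infty}^te^{-\delta(t-s)}\expect\norm{\phi(s)}^2\,ds .
\]
As $w(t)\le e^{\delta(t-s)/2}w(s)$ for $s\le t$, it follows that
\begin{equation}\label{eq:weighted}
w(t)\expect\norm{\Gamma\phi(t)}^2\le2\Bigl(\frac1\delta+\trace Q\Bigr)
\int_{-\infty}^te^{-\delta(t-s)/2}\,w(s)\expect\norm{\phi(s)}^2\,ds .
\end{equation}
The right hand side is finite, so the integrals defining $\Gamma\phi(t)$
converge. Integration in $t$ produces a factor $2/\delta$, whence the
first inequality. Next, for $|t|\le T$,
\[
\Gamma\phi(t)=S(t+T)\Gamma\phi(-T)+\int_{-T}^tS(t-s)u(s)\,ds
+\int_{-T}^tS(t-s)v(s)\,dW(s).
\]
The three terms have continuous versions. Since $w\geq w(T)$ on $[-T,T]$,
their $\norm._T$ norms are bounded by multiples of $\norm\phi_w$,
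respectively by \eqref{eq:weighted}, by Cauchy--Schwarz and by
\eqref{eq:max}.
\finproof

The set $\coef$ is stable under pointwise limits of sequences, and under
the translations $b\mapsto b^t:=b(t+.,.)$. Fix a dense sequence
$(x_k)_{k\ge1}$ in $\h_2$, and endow $\coef$ with the semidistance
\[
\dist(b,b')=\sum_{k\geq1}2^{-k}\int_\R e^{-|s|}
\bigl(\norm{b(s,x_k)-b'(s,x_k)}\wedge1\bigr)\,ds .
\]
Pointwise convergence implies convergence for $\dist$. Conversely, if
$\dist(b_n,b)\to0$, then along a subsequence, for all $s$ outside a null
set, $b_n(s,x)\to b(s,x)$ for every $x$. Indeed, this holds for the points
$x_k$, and extends to all $x$ by the common Lipschitz bound.

\begin{proposition}\label{prop:map}
{\bf (Continuity of the solution map)}
For each $b\in\coef$, the equation $U=\Gamma b(.,U)$ has a unique solution
$X_b$ with $\norm{X_b}_w<\infty$, and $X_b$ has continuous trajectories.
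For every $T>0$, we have $M_T:=\sup_{b\in\coef}\norm{X_b}_T<\infty$ and
\[
\dist(b_n,b)\to0\quad\Longrightarrow\quad\norm{X_{b_n}-X_b}_T\to0 .
\]
\end{proposition}
\proof
Consider the Hilbert space of progressively measurable $\h_2$-valued
processes with $\norm U_w<\infty$. By Lemma \ref{lem:linear}, the
definition of $\coef$ and the integrability of $w$, the map
$U\mapsto\Gamma b(.,U)$ sends this space to itself and is a contraction of
ratio $\sqrt{\theta'}$. Its fixed point has the continuous representative
$X_b=\Gamma\phi_b$, where $\phi_b=b(.,X_b)$. For $b,b'\in\coef$,
\begin{align*}
\norm{\phi_{b'}-\phi_b}_w
&\le K\norm{X_{b'}-X_b}_w+\norm{(b'-b)(.,X_b)}_w\\
&\le\sqrt{\theta'}\,\norm{\phi_{b'}-\phi_b}_w+\norm{(b'-b)(.,X_b)}_w ,
\end{align*}
and therefore
\begin{equation}\label{eq:key}
\norm{X_{b'}-X_b}_T\le\frac{C_T}{1-\sqrt{\theta'}}\,
\norm{(b'-b)(.,X_b)}_w .
\end{equation}
For $b=0$ we have $X_b=0$ and $\norm{b'(s,0)}\le K$, so $M_T<\infty$. Now
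let $\dist(b_n,b)\to0$. Every subsequence has a further subsequence along
which $(b_n-b)(s,X_b(s))\to0$, $ds\otimes\prob$-a.e. These terms are
dominated by $2K(1+\norm{X_b(s)})$, so the right hand side of
\eqref{eq:key}, with $b'=b_n$, tends to $0$.
\finproof

\begin{lemma}\label{lem:shift}
For $b,b'\in\coef$ and $t\in\R$, the pairs
$\bigl(X_b(t+.),X_{b'}(t+.)\bigr)$ and $\bigl(X_{b^t},X_{b'^t}\bigr)$ have
the same law on $\Cont_k(\R,\h_2)^2$.
\end{lemma}
\proof
Apply Proposition \ref{prop:map} on the canonical space
$\Cont_k(\R,\h_1)$, endowed with the law of $W$ and the completed
filtration of past increments. The solution there is a measurable map
$\Phi_b:\Cont_k(\R,\h_1)\to\Cont_k(\R,\h_2)$. Let $W'$ be a Wiener process
with the law of $W$, on any complete basis. Substituting $W'$ for the
canonical path preserves adaptedness and $\norm._w$. It also commutes with
stochastic integration: this is clear for elementary integrands, and
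extends by isometry. By uniqueness, $\Phi_b(W')$ is thus the solution with
coefficients $b$ and noise $W'$. In particular, $X_{b^t}=\Phi_{b^t}(W)$.

Now take $W'=W(t+.)-W(t)$, with the filtration $(\mathcal F_{t+s})_s$. The
process $X_b(t+.)$ has finite $\norm._w$ norm and, by a change of
variable, solves the equation with coefficients $b^t$ and noise $W'$.
Hence $X_b(t+.)=\Phi_{b^t}(W')$. The same holds for $b'$, so the two pairs
are the images of $W'$ and $W$ under one measurable map.
\finproof

\subsection{Proof of the main result}
\proofof{Theorem \ref{theo:main}}
Set $X=X_c$ and $Y=X_a$.

\medskip
\noindent{\em First step: existence and uniqueness.}
By Lemma \ref{lem:shift},
$\expect\norm{X(t)}^2=\expect\norm{X_{c^t}(0)}^2\le M_1^2$ for all $t$. As
$X$ has continuous trajectories and $\norm X_T<\infty$ for all $T$, it is
continuous in $\Ltwo$. Any mild solution bounded in $\Ltwo$ satisfies
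\eqref{eq:mild} and has finite $\norm._w$ norm, so it is a modification of
$X$. The same applies to $Y$, which proves (a).

\medskip
\noindent{\em Second step: almost automorphy.}
By (iv), every real sequence has a subsequence $(t_n)$ such that,
pointwise,
\begin{equation}\label{eq:hull}
a^{t_n}\to\widehat a,\qquad \widehat a^{\,-t_n}\to a,
\end{equation}
for some $\widehat a$, which belongs to $\coef$. Lemma \ref{lem:shift} and
Proposition \ref{prop:map} give, for every $t$,
\begin{align*}
\law(Y(t+t_n+.))&=\law(X_{a^{t+t_n}})\to\law(X_{\widehat a^{\,t}})
=:\mathfrak m(t),\\
\mathfrak m(t-t_n)&=\law(X_{\widehat a^{\,t-t_n}})\to\law(X_{a^t})
=\law(Y(t+.)).
\end{align*}
The map $t\mapsto\law(Y(t+.))$ is continuous because $Y$ has continuous
trajectories. It is therefore almost automorphic.

By \eqref{eq:hull} and Proposition \ref{prop:map} again, the set
$\{X_{a^t};\,t\in\R\}$ is relatively compact in
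$\Ltwo\bigl(\prob,\Cont([-1,1],\h_2)\bigr)$. Consequently the variables
$\norm{X_{a^t}(0)}^2$ are uniformly integrable. Moreover, the operators
$U\mapsto U(s)-U(0)$, from that space to $\Ltwo(\prob,\h_2)$, have norm at
most $2$ and tend strongly to $0$ as $s\to0$, so they do so uniformly on
this set. Since $X_{a^t}$ has the law of $Y(t+.)$, we obtain (b).

\medskip
\noindent{\em Third step: ergodicity.}
Fix $T,\epsilon>0$. There is $\eta>0$ such that, for all $t$,
\[
\dist(c^t,a^t)<\eta\quad\Longrightarrow\quad
\norm{X_{c^t}-X_{a^t}}_T\le\epsilon .
\]
Otherwise, we could find $(t_n)$ with $\dist(c^{t_n},a^{t_n})\to0$ and
$\norm{X_{c^{t_n}}-X_{a^{t_n}}}_T>\epsilon$. By \eqref{eq:hull}, along a
subsequence, $a^{t_n}$ and hence $c^{t_n}$ would converge for $\dist$ to
some $\widehat a\in\coef$. Both solutions would then tend to
$X_{\widehat a}$, a contradiction. With Lemma \ref{lem:shift}, we deduce
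\begin{equation}\label{eq:Z}
\norm{Z(t+.)}_T=\norm{X_{c^t}-X_{a^t}}_T
\le\epsilon+\frac{2M_T}{\eta}\,\dist(c^t,a^t).
\end{equation}
On the other hand,
\[
\dist(c^t,a^t)=\sum_{k\geq1}2^{-k}\int_\R e^{-|s|}
\bigl(\norm{(c-a)(t+s,x_k)}\wedge1\bigr)\,ds .
\]
For fixed $s$ and $k$, the integrand has mean zero as a function of $t$,
by (v) and Lemma \ref{lem:mu}. By Fubini's theorem and dominated
convergence, $t\mapsto\dist(c^t,a^t)$ has mean zero. As $\epsilon$ is
arbitrary in \eqref{eq:Z}, so has $t\mapsto\norm{Z(t+.)}_T$. Finally,
$Z\in\BC(\R,\Ltwo(\prob,\h_2))$ by (a), and
$(\expect\norm{Z(t)}^2)^{1/2}\le\norm{Z(t+.)}_T$. This proves (c).
\finproof

\subsection{Uniform continuity of the solution}
Unlike $Y$, the process $X$ need not be uniformly continuous in $\Ltwo$,
even under the exact hypotheses of \cite[Theorem 4.4]{BCMRS}.

\begin{example}\label{ex:notUC}
{\bf (A solution which is not uniformly continuous)}
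Let $\h_2$ be the complex space $\ell^2$, seen as a real Hilbert space,
with unit vectors $(e_n)_{n\geq1}$. Let $S(t)e_n=e^{(-1+in)t}e_n$, so that
$\delta=1$, and let $\mu$ be the Lebesgue measure. Choose a nonzero
continuous $\psi:\R\to[0,1]$ supported in $[0,1]$. Take $f_1=0$,
$g=g_1=0$, and
\[
f(t,x)=K\sum_{n\geq1}\psi(t-2^n)\,e^{int}e_n ,
\]
with $K>0$ so small that $\theta'<1$. The function $f$ is continuous,
independent of $x$ and bounded by $K$, and
$\int_{-r}^r\norm{f(t,x)}\,dt\le K\log_2r$ for $r\geq1$. All the
hypotheses hold, uniformly in $x$. By \eqref{eq:mild}, the $n$th
coordinate of the only bounded solution is
\[
e^{int}\rho(t-2^n),\qquad\text{where }
\rho(t)=K\int_{-\infty}^te^{-(t-s)}\psi(s)\,ds\geq0 .
\]
For $t_n=2^n+1$, this gives
\[
\norm{X(t_n+\pi/n)-X(t_n)}\geq\rho(1+\pi/n)+\rho(1)\geq\rho(1)>0 .
\]
Thus \eqref{eq:X} has no bounded uniformly continuous mild solution.
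\end{example}

\begin{remark}
If $S$ is norm continuous on $(0,\infty)$, for instance if it is analytic
or if $\h_2$ is finite dimensional, then $X$ is uniformly continuous in
$\Ltwo$. Indeed, put $S(s)=0$ for $s<0$ and
$k_\tau(s)=\norm{S(s+\tau)-S(s)}$. By \eqref{eq:mild}, for all $t$,
\[
\expect\norm{X(t+\tau)-X(t)}^2\le2K^2(1+M_1)^2
\bigl(\norm{k_\tau}_{\mathrm L^1(\R)}^2
+\trace Q\,\norm{k_\tau}_{\Ltwo(\R)}^2\bigr),
\]
and the right hand side tends to $0$ with $\tau$, by dominated
convergence.
\end{remark}

\end{document}
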